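\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate,mathrsfs,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}

\newcommand{\bbG}{\mathbb G}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\mcE}{\mathcal E}
\newcommand{\cP}{\mathscr P}
\newcommand{\si}{\sigma}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\wt}{\widetilde}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\colim}{\operatorname{colim}}

\title[Detection for unipotent supergroup schemes]
{A short proof of the detection theorem for finite unipotent supergroup schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

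\begin{abstract}
Benson, Iyengar, Krause, and Pevtsova showed that, in odd characteristic $p$, the elementary subgroups of a finite unipotent supergroup scheme detect nilpotence of cohomology classes and projectivity of modules, once field extensions are allowed. A short proof of their theorem is given here. A cup product argument reduces it to the case of a single odd primitive element $\si$. Replacing this square root of $\si^2$ by an even $p$th root produces an ordinary group scheme, and the detecting subgroups are read off from its subgroups of the form $\bbG_{a(n)}\times(\bbZ/p)^{\times r}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many questions about modular representations of a finite group can be settled on its elementary abelian subgroups. They detect nilpotence in cohomology, by a theorem of Quillen~\cite{Qui}, and projectivity of modules, by a theorem of Chouinard~\cite{Cho}. For finite group schemes their place is taken by the subgroups $\bbG_{a(n)}\times(\bbZ/p)^{\times r}$ defined over extension fields, where $\bbG_{a(n)}$ is the $n$th Frobenius kernel of the additive group; see Suslin, Friedlander, and Bendel~\cite{SFB}, Bendel~\cite{Ben}, and Suslin~\cite{Sus}. Benson, Iyengar, Krause, and Pevtsova~\cite{BIKP} discovered the corresponding statement for unipotent supergroup schemes. It involves a larger family of subgroups, which was found independently by Drupieski and Kujawa~\cite{DK} and which we now recall.

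Let $k$ be a field of characteristic $p\ge3$. The group algebra of $\bbG_{a(n)}$ is
\[
k\bbG_{a(n)}=k[u_1,\dots,u_n]/(u_1^p,\dots,u_n^p),\qquad
\Delta(u_i)=u_i\otimes1+1\otimes u_i+w_i,
\]
where $w_i\in k\bbG_{a(i-1)}\otimes k\bbG_{a(i-1)}$ is the carry term in the addition of Witt vectors. Here $\bbG_{a(0)}$ is trivial and $w_1=0$. For $m,n\ge1$, the supergroup scheme $E^-_{m,n}$ has group algebra
\begin{equation}\label{eq:Emn}
kE^-_{m,n}=k\bbG_{a(n-1)}[s,\si]/(s^{p^m},\,\si^2-s^p),\qquad
\Delta(s)=s\otimes1+1\otimes s+w_n,
\end{equation}
with $s$ even and $\si$ odd and primitive. The variables $s$ and $\si$ are central in the ungraded sense.

\begin{definition}
The \emph{elementary} supergroup schemes are the quotients of the supergroup schemes $E^-_{m,n}\times(\bbZ/p)^{\times r}$, up to isomorphism.
\end{definition}

For instance, every $\bbG_{a(n)}\times(\bbZ/p)^{\times r}$ is elementary. Our purpose is to give a short proof of the following result, which is \cite[Theorem~1.2]{BIKP}.

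\begin{theorem}\label{th:detect}
Let $k$ be a field of characteristic $p\ge3$ and $G$ a finite unipotent supergroup scheme over $k$. Let $(K,E)$ range over the pairs consisting of a field extension $K$ of $k$ and an elementary sub-supergroup scheme $E$ of $G_K$.
\begin{enumerate}[\quad\rm(i)]
\item A class $x\in H^{*,*}(G,k)$ is nilpotent if and only if its image in $H^{*,*}(E,K)$ is nilpotent for all $(K,E)$.
\item A $kG$-module $M$, of any dimension, is projective if and only if $M_K=K\otimes_kM$ is projective over $E$ for all $(K,E)$.
\end{enumerate}
\end{theorem}

The proof in \cite{BIKP} is the only earlier one known to us. It rests on a cohomological characterisation of elementary supergroup schemes. That requires their classification by Dieudonn\'e modules, their cohomology rings, an analysis of excluded quotients, and Steenrod operations on classes of odd internal degree. One further case is handled by the calculations of Benson and Pevtsova~\cite{BP}. The proof below needs none of these. It also quotes no detection theorem, not even for finite groups, and does not use finite generation of cohomology.

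\subsection*{Structure of the paper}
Part (i) of the theorem follows formally from part (ii). For (ii) one may assume that $M$ is \emph{critical}: it is not projective, but is projective over all proper subgroups, even after extending the field. Then every nonzero class in $H^{1,1}(G,k)$ acts bijectively on the cohomology of $M$ in positive degrees. Two independent odd primitives in $kG$ would contradict this, so either $G$ is an ordinary group scheme or
\[
kG=kG_\ev[\si]/(\si^2-z)
\]
for a central primitive element $z$ of $kG_\ev$.

The main idea is to compare this algebra with $kG_\ev[t]/(t^p-z)$, where $t$ is even and primitive. The latter is the group algebra of an ordinary group scheme, and the factorisation $z=\si\cdot\si\cdot1\cdots1$ makes $M^{\oplus p}$ a non-projective module over it. Some subgroup $\bbG_{a(n)}\times(\bbZ/p)^{\times r}$ detects this. Unless that subgroup lies in $G_\ev$, one has $u_n=s+ct$ with $s\in kG_\ev$ and $c\ne0$. The relation $u_n^p=0$ then reads $s^p=-c^p\si^2$, which up to a scalar is the relation in \eqref{eq:Emn}. So the elementary subgroup is constructed directly, and there is nothing to classify.

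Part I consists of known material. Section~\ref{se:prelim} states the results that we quote. Sections~\ref{se:critical} and~\ref{se:even} treat critical modules and prove Bendel's theorem for unipotent group schemes~\cite{Ben}. They condense arguments of Serre~\cite{Ser}, Chouinard~\cite{Cho}, and \cite{SFB,Ben}, and Lemma~\ref{le:kronecker} is a form of the Kronecker quiver argument of Benson, Carlson, and Rickard~\cite[Lemma~4.1]{BCR}.

Part II contains the two new steps. Section~\ref{se:odd} bounds the space of odd primitives. It uses the projectivity of a symmetric power of a two-dimensional module, a fact that also underlies the spectral sequence calculations in~\cite{BP}. Section~\ref{se:roots} carries out the exchange of roots. The passage from a factorisation of $z$ to a module over a branched cover is borrowed from the theory of matrix factorisations; see Kn\"orrer~\cite{Kno} and Leuschke and Tribone~\cite{LT}. Section~\ref{se:main} completes the proof, deducing (i) from (ii) by the colimit argument of \cite[\S6]{BIKP}.

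\part{Classical techniques}

\section{Finite supergroup schemes}\label{se:prelim}

A finite supergroup scheme $G$ is given by its group algebra $kG$, a finite dimensional cocommutative Hopf superalgebra, with dual $k[G]$. Its \emph{order} is $\dim kG$. It is \emph{even} if $kG$ has no odd part, and \emph{unipotent} if the augmentation ideal of $kG$ is nilpotent. From now on $G$ is finite and unipotent, and ``subgroup'' means closed sub-supergroup scheme. Modules over $G$ are $\bbZ/2$-graded and may be infinite dimensional. We write $H^i=H^{i,0}\oplus H^{i,1}$, the second index being the parity.

The algebra $kG$ is local and self-injective. Thus free, projective, and injective modules coincide, these properties do not depend on the grading, and
\begin{equation}\label{eq:H1}
M\text{ is projective}\iff H^1(G,M)=0.
\end{equation}
Projectivity is preserved and reflected by field extension, and preserved by tensoring with any module. It is also preserved by restriction, because $kG$ is free over each Hopf subsuperalgebra (apply \cite{NZ} to the ordinary Hopf algebra $kG\rtimes\bbZ/2$). If $N$ is a normal subgroup and $M$ is projective over $N$, the Lyndon--Hochschild--Serre spectral sequence collapses to an isomorphism of $H^*(G/N,k)$-modules
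\begin{equation}\label{eq:collapse}
H^*(G/N,M^N)\cong H^*(G,M).
\end{equation}

Let $G_\ev$ be the largest even subgroup of $G$, and $V_G$ the space of odd primitive elements of $kG$. Then $V_G$ is a $G_\ev$-module under the adjoint action $h\cdot v=\sum h_{(1)}vS(h_{(2)})$, and $[v,v']=vv'+v'v$ is a primitive element of $kG_\ev$ for $v,v'\in V_G$. We use the description of $kG$ by its Harish-Chandra pair, due to Takeuchi and Masuoka.

\begin{theorem}[{\cite[\S3]{Mas}}]\label{th:pair}
The algebra $kG$ is obtained from $kG_\ev$ by adjoining the vector space $V_G$, subject only to the relations
\[
hv=\sum(h_{(1)}\cdot v)h_{(2)},\qquad vv'+v'v=[v,v']
\qquad(h\in kG_\ev,\ v,v'\in V_G).
\]
\end{theorem}

\subsection*{Low degree cohomology}
The cobar complex identifies $H^1(G,k)$ with the space of primitive elements of $k[G]$. Hence
\[
H^{1,0}(G,k)=\Hom(G,\bbG_a),\qquad H^{1,1}(G,k)=\Hom(G,\bbG_a^-),
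\]
where $k[\bbG_a]=k[T]$ and $k\bbG_a^-=k[\si]/(\si^2)$ with $\si$ odd and primitive. For $\lambda\in H^{1,0}(G,k)$, let $F\lambda$ be its $p$th power in $k[G]$, and let $b(\lambda)\in H^{2,0}(G,k)$ be its Bockstein, the class of
\[
\sum_{i=1}^{p-1}\frac1p\binom pi\,\lambda^i\otimes\lambda^{p-i}.
\]
The maps $F$ and $b$ are natural in $G$. They are \emph{semilinear}: they are additive and raise scalars to the $p$th power. When $G$ is even, the $p$th power map on the cobar complex extends $F$ to a ring endomorphism of $H^*(G,k)$, and $Fb(\lambda)=b(F\lambda)$.

For $\mcE=\bbG_{a(n)}\times(\bbZ/p)^{\times r}$, a basis of $H^1(\mcE,k)$ is given by $T,T^p,\dots,T^{p^{n-1}}$ and the $r$ projections to $\bbZ/p\subset\bbG_a$. The ring $H^*(\mcE,k)$ is the free graded commutative algebra on these classes and their Bocksteins; see \cite[I.4]{Jan}.

\subsection*{Steenrod operations}
These are needed only for even $G$. In that case there are semilinear operations $\cP^i$ and $\beta\cP^i$ on $H^*(G,k)$, for integers $i\ge0$, of degrees $2i(p-1)$ and $2i(p-1)+1$; see \cite[\S11]{May} and \cite{Wil}. They satisfy the Cartan formulas. Moreover $\cP^ix=0$ if $2i>|x|$, $\beta\cP^ix=0$ if $2i\ge|x|$, and $\cP^ix=x^p$ if $2i=|x|$. On $H^1$ one has $\cP^0=F$ and, with a suitable choice of sign, $\beta\cP^0=b$. We use only the following consequences, for $\lambda,\mu\in H^1(G,k)$ and $x\in H^{2d}(G,k)$:
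\begin{equation}\label{eq:steenrod}
\begin{gathered}
\beta\cP^0(\lambda\mu)=b(\lambda)\,F\mu-b(\mu)\,F\lambda,\\
\cP^d(x\lambda)=x^p\,F\lambda,\qquad
\beta\cP^d(x\lambda)=x^p\,b(\lambda).
\end{gathered}
\end{equation}

\section{Critical modules}\label{se:critical}

In Sections~\ref{se:critical} to~\ref{se:roots} the field $k$ is algebraically closed.

\begin{definition}
A $G$-module $M$ is \emph{critical} if it is not projective, but for each algebraically closed extension $K$ of $k$ the module $M_K$ is projective over every proper subgroup of $G_K$.
\end{definition}

\begin{lemma}\label{le:exists}
If a $G$-module $M$ is not projective, then there are an algebraically closed extension $K$ of $k$ and a subgroup of $G_K$ over which $M_K$ is critical.
\end{lemma}

\begin{proof}
Among all such $K$ and all subgroups of $G_K$ over which $M_K$ is not projective, choose a subgroup of least order.
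\end{proof}

\begin{lemma}\label{le:periodic}
Let $M$ be a critical $G$-module, and let $x\in H^d(G,k)$ be either
\begin{enumerate}[\quad\rm(a)]
\item a nonzero element of $H^{1,1}(G,k)$, or
\item the class $b(\lambda)$, where $0\ne\lambda\in H^{1,0}(G,k)$ and $F\lambda\in\{0,\lambda\}$.
\end{enumerate}
Then $x\colon H^i(G,M)\to H^{i+d}(G,M)$ is bijective for $i\ge1$. In particular, no product of such classes annihilates $H^1(G,M)$.
\end{lemma}

\begin{proof}
The class $x$ in (a), or $\lambda$ in (b), defines a surjection from $G$ to $C=\bbG_a^-$, $\bbG_{a(1)}$, or $\bbZ/p$. The algebra $kC$ is $k[\si]/(\si^2)$ or $k[u]/(u^p)$, and $x$ is inflated from a generator of $H^d(C,k)$. This generator induces the periodicity of the minimal resolution of $k$, so it acts bijectively in positive degrees on the cohomology of every $C$-module. Since $M$ is projective over the kernel of $G\to C$, the first assertion follows from \eqref{eq:collapse}. The second then follows from \eqref{eq:H1}.
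\end{proof}

\begin{lemma}\label{le:kronecker}
If $G$ has a critical module $M$, then $H^{1,1}(G,k)$ and the kernel of $F$ on $H^{1,0}(G,k)$ each have dimension at most one.
\end{lemma}

\begin{proof}
Suppose one of these spaces contains linearly independent elements $\lambda,\mu$. Put $(x,y)=(\lambda,\mu)$ in the first case and $(x,y)=(b(\lambda),b(\mu))$ in the second. By Lemma~\ref{le:periodic}, $\theta=x^{-1}y$ is a well-defined endomorphism of $U=H^1(G,M)\ne0$. Let $K$ be an algebraically closed extension of $k$, and $c\in K$. The module $M_K$ is critical, and the same lemma applies to $y-cx$, which is $\mu-c\lambda$ or $b(\mu-c^{1/p}\lambda)$. Hence $\theta-c$ is bijective on $U_K=H^1(G_K,M_K)$.

Let an indeterminate $X$ act on $U$ as $\theta$. Taking $K=k$ shows that every nonzero polynomial acts bijectively, so $U$ is a vector space over $k(X)$. Now take for $K$ an algebraic closure of $k(X)$, and $c=X$. The cokernel of $\theta-c$ on $U_K$ is $K\otimes_{k(X)}U\ne0$, a contradiction.
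\end{proof}

\section{Even group schemes}\label{se:even}

Together with Lemma~\ref{le:exists}, the next result is Bendel's detection theorem \cite[Theorem~8.1]{Ben}. A reader prepared to quote it may skip this section.

\begin{proposition}\label{pr:even}
If $G$ is even and has a critical module, then $G\cong\bbG_{a(n)}\times(\bbZ/p)^{\times r}$ for some $n,r\ge0$.
\end{proposition}

\begin{proof}
Put $L=H^1(G,k)$. A finite dimensional space with a semilinear endomorphism $F$ is the direct sum of a subspace on which $F$ is nilpotent and a subspace with a basis of fixed vectors \cite[\S14]{Mum}. Since $\dim\Ker(F|_L)\le1$ by Lemma~\ref{le:kronecker}, the space $L$ has a basis
\[
\lambda,F\lambda,\dots,F^{n-1}\lambda,\ y_1,\dots,y_r
\qquad\text{with }F^n\lambda=0\text{ and }Fy_i=y_i.
\]
The homomorphism $f=(\lambda,y_1,\dots,y_r)\colon G\to\mcE=\bbG_{a(n)}\times(\bbZ/p)^{\times r}$ induces an isomorphism on $H^1$. As $H^1$ is dual to the augmentation ideal modulo its square, $kG\to k\mcE$ is surjective. It suffices to show that $f$ is injective on $H^2$. For then the five-term exact sequence gives $H^1(\Ker f,k)^{\mcE}=0$, and unipotence implies first that $H^1(\Ker f,k)=0$ and then that $\Ker f$ is trivial.

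Rename the basis of $L$ as $\lambda_1,\dots,\lambda_{n+r}$. In view of the description of $H^2(\mcE,k)$, we must show that a relation
\begin{equation}\label{eq:relation}
b(\mu)+\sum_{i,j}a_{ij}\lambda_i\lambda_j=0
\qquad(\mu\in L,\ a_{ij}=-a_{ji}\in k)
\end{equation}
in $H^2(G,k)$ forces $\mu=0$ and $a_{ij}=0$.

Let $\omega$ be the product of the classes $b(\nu)$, where $\nu$ runs over the finitely many nonzero fixed vectors of $F$ in $L$, together with a generator of $\Ker(F|_L)$ if that space is nonzero. By Lemma~\ref{le:periodic}, $\omega$ is not nilpotent. Let $R\subseteq H^*(G,k)$ be the subalgebra generated by $L$ and $b(L)$. The ideal generated by $L$ is nilpotent, with finitely generated commutative quotient. The Nullstellensatz therefore gives a $k$-algebra map $\phi\colon R\to k$ with $\phi(L)=0$ and $\phi(\omega)\ne0$. Define linear forms $\ell_0,\ell_1,\dots$ on $L$ by
\[
\ell_m(\nu)^{p^{m+1}}=\phi(b(F^m\nu)).
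\]
Their common kernel is stable under $F$. If it were nonzero, it would contain some $\nu\ne0$ with $F\nu\in\{0,\nu\}$, contrary to $\phi(\omega)\ne0$. So the $\ell_m$ span the dual of $L$.

Applying $\phi F^m$ to \eqref{eq:relation} gives $\ell_m(\mu)=0$ for all $m$, so $\mu=0$. Next apply $F^m$ and then $\beta\cP^0$. By \eqref{eq:steenrod} and skew-symmetry, after division by $2$ the result is
\[
\sum_{i,j}a_{ij}^{p^{m+1}}\,b(F^m\lambda_i)\,F^{m+1}\lambda_j=0.
\]
Given $e\ge1$, apply in turn the $e-1$ operations $\cP^1,\cP^p,\dots,\cP^{p^{e-2}}$, and then $\beta\cP^{p^{e-1}}$. By \eqref{eq:steenrod} this yields
\[
\sum_{i,j}a_{ij}^{p^{m+e+1}}\,b(F^m\lambda_i)^{p^e}\,b(F^{m+e}\lambda_j)=0.
\]
Applying $\phi$ and taking the $p^{m+e+1}$th root, we obtain $\sum a_{ij}\ell_m(\lambda_i)\ell_{m+e}(\lambda_j)=0$. Thus the alternating form with matrix $(a_{ij})$ vanishes on every pair from a spanning set of the dual of $L$, and so is zero.
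\end{proof}

\part{The detection theorem}

\section{Odd primitive elements}\label{se:odd}

\begin{proposition}\label{pr:odd}
If $G$ has a critical module $M$, then $\dim V_G\le1$.
\end{proposition}

\begin{proof}
Suppose that $V=V_G$ has dimension at least two. Since $G_\ev$ is unipotent, $V$ has a two-dimensional quotient $G_\ev$-module $W$, and $W$ contains a line $W'$ with trivial action. Write $\bar v$ for the image of $v\in V$ in $W$.

We claim that $[V,V]$ annihilates $W$. The element $v^2\in kG_\ev$ annihilates $W'$. It also annihilates $\bar v$, because it is primitive and commutes with $v$. So it annihilates $W$ whenever $\bar v\notin W'$. Such $v$ are Zariski dense in $V$, hence $v^2$ annihilates $W$ for all $v$, and the claim follows by polarisation.

Place $W$ in even degree, and let $e$ be an odd vector fixed by $G_\ev$. Let $V$ act on $W\oplus ke$ by $vW=0$ and $ve=\bar v$. The first relation in Theorem~\ref{th:pair} holds because $V\to W$ is $G_\ev$-linear, and the second holds by the claim. We obtain an extension of $G$-modules
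\[
0\to W\to W\oplus ke\to ke\to0,
\]
and hence a class $\xi\in H^{1,1}(G,W)$. If $\eta\colon W\to k$ is a nonzero $G$-map, then $V$ acts nontrivially on the pushout along $\eta$, so $\eta_*\xi\ne0$. Thus $\Hom_G(W,k)$ embeds in $H^{1,1}(G,k)$, and Lemma~\ref{le:kronecker} shows that $G$ acts nontrivially on $W$.

The action on $W$ is therefore given by a nonzero homomorphism $\lambda\colon G\to\bbG_a$. Let $G$ act on $k[T]$ by translation through $\lambda$, and let $P_i$ be the submodule of polynomials of degree at most $i$. We may identify $W$ with $P_1$. Let $\eta\colon W\to k$ be the coefficient of $T$, and put $\zeta=\eta_*\xi\ne0$.

Let $N$ be the kernel of $\lambda$, let $C\subset\bbG_a$ be its image, and let $q>1$ be the order of $C$. Then $k[C]$ is the quotient of $k[T]$ by a polynomial of degree $q$, so $P_{q-1}$ is isomorphic to the injective $C$-module $k[C]$. As $M$ is projective over the proper subgroup $N$, \eqref{eq:collapse} gives
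\[
H^q(G,P_{q-1}\otimes M)\cong H^q(C,k[C]\otimes M^N)=0.
\]
On the other hand, $\eta^{\otimes(q-1)}$ factors as
\[
W^{\otimes(q-1)}\longrightarrow P_{q-1}\longrightarrow k,
\]
where the first map is multiplication and the second is the coefficient of $T^{q-1}$. For any $y\in H^1(G,M)$, the class $\zeta^{q-1}y$ is the image of the cup product $\xi^{q-1}y\in H^q(G,W^{\otimes(q-1)}\otimes M)$ under $\eta^{\otimes(q-1)}\otimes1$. It is therefore zero, which contradicts Lemma~\ref{le:periodic}.
\end{proof}

\section{Square roots and \texorpdfstring{$p$th}{pth} roots}\label{se:roots}

The next construction and lemma involve neither gradings nor comultiplications.

\begin{construction}\label{co:roots}
Let $B$ be a finite dimensional augmented algebra with nilpotent augmentation ideal $J$, and let $z\in J$ be central. Adjoin central variables to form
\[
B_2=B[\si]/(\si^2-z)\qquad\text{and}\qquad B_p=B[t]/(t^p-z).
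\]
Both algebras are local. For a $B_2$-module $M$, let $\wt M$ be the $B$-module $M^{\oplus p}$ with
\[
t(m_1,\dots,m_p)=(\si m_p,\ \si m_1,\ m_2,\dots,m_{p-1}).
\]
So $t$ moves the summands around a cycle of $p$ arrows, two of which are $\si$ while the others are the identity. It follows that $t^p=\si^2=z$, and $\wt M$ is a $B_p$-module.
\end{construction}

\begin{lemma}\label{le:roots}
The $B_2$-module $M$ is projective if and only if the $B_p$-module $\wt M$ is projective.
\end{lemma}

\begin{proof}
Let $A$ be $B_2$ or $B_p$. An $A$-module $X$ is free if and only if $X$ is free over $B$ and $X/JX$ is free over $A/JA$. Necessity is clear. For sufficiency, lift a basis of $X/JX$ to a map $P\to X$ with $P$ free over $A$. This map is surjective because $J$ is nilpotent, and it splits over $B$. Its kernel $Y$ thus satisfies $Y/JY=0$, and so is zero.

Now $M$ is free over $B$ if and only if $\wt M$ is, and $\wt M/J\wt M=\wt{M/JM}$. We may therefore assume that $B=k$ and $z=0$. Then $M$ is a direct sum of copies of $k$ and $k[\si]/(\si^2)$. The construction commutes with direct sums, so only these two modules need be considered.

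Of the $p$ paths of length $p-1$ around the cycle, two compose to $\si$ and the others to $\si^2=0$. If $M=k$, then $t^{p-1}$ annihilates $\wt M$, so $\wt M$ is not projective. If $M=k[\si]/(\si^2)$, then $\wt M$ has dimension $2p$ and $t^{p-1}$ has rank two, so $\wt M$ is free over $k[t]/(t^p)$.
\end{proof}

\begin{proposition}\label{pr:one}
Suppose that $\dim V_G=1$, and let $M$ be a non-projective $G$-module. Then there are an extension $K$ of $k$ and an elementary subgroup of $G_K$ over which $M_K$ is not projective.
\end{proposition}

\begin{proof}
Put $B=kG_\ev$, let $\si$ span $V_G$, and put $z=\si^2$. The unipotent group scheme $G_\ev$ acts trivially on the line $V_G$, so $\si$ commutes with $B$. Hence $z$ is a central primitive element of $B$, and $kG=B_2$ by Theorem~\ref{th:pair}. Declare $t$ to be even and primitive. Then $t^p-z$ is primitive, so $B_p$ is the group algebra of an even unipotent group scheme $\wt G$.

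By Lemma~\ref{le:roots}, the $\wt G$-module $\wt M$, placed in even degree, is not projective. Apply Lemma~\ref{le:exists} and Proposition~\ref{pr:even} to it. All our constructions commute with field extension. So after replacing $k$ by an algebraically closed extension, we may assume that $\wt M$ is not projective over some subgroup
\[
\mcE=\bbG_{a(n)}\times(\bbZ/p)^{\times r}\subseteq\wt G.
\]

Let $\pi\colon B_p\to k[t]/(t^p)=k\bbG_{a(1)}$ be the map of Hopf algebras that kills $J$. For $a=\sum_{i<p}a_it^i$ with $a_i\in B$, we have $(1\otimes\pi)\Delta(a)=\sum(a_i\otimes1)(t\otimes1+1\otimes t)^i$. Inspecting the terms linear in $1\otimes t$ shows that
\begin{equation}\label{eq:kernel}
a\in B\iff(1\otimes\pi)\Delta(a)=a\otimes1.
\end{equation}
In particular, a subgroup of $\wt G$ on which $\pi$ is trivial lies in $G_\ev$. If $\mcE$ is such a subgroup then we are done, since $\mcE$ is elementary and $\wt M=M^{\oplus p}$ as a $G_\ev$-module.

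Suppose then that $\pi$ is nontrivial on $\mcE$. By the description of $H^1(\mcE,k)$, we have $n\ge1$, and the homomorphism $\mcE\to\bbG_{a(1)}$ is a multiple of $T^{p^{n-1}}$. It is trivial on $\mcE'=\bbG_{a(n-1)}\times(\bbZ/p)^{\times r}$. Consequently $k\mcE'\subseteq B$, and $(1\otimes\pi)(w_n)=0$ by the counit axiom. So $\pi(u_n)$ is primitive. It is nonzero because $u_n$ and $k\mcE'$ generate $k\mcE$, and hence $\pi(u_n)=ct$ for some $c\ne0$. The element $s=u_n-ct$ of $B_p$ satisfies
\[
\pi(s)=0,\qquad\Delta(s)=s\otimes1+1\otimes s+w_n,\qquad s^p=-c^pz.
\]
The first two equations and \eqref{eq:kernel} show that $s\in B$.

Choose $\gamma\in k$ with $\gamma^2=-c^p$, and $m\ge1$ with $s^{p^m}=0$. In $kG$, the elements $s$ and $\gamma\si$ commute with each other and with $k\mcE'$, and $(\gamma\si)^2=s^p$. By \eqref{eq:Emn}, they extend the inclusion of $\mcE'$ to a homomorphism
\[
E^-_{m,n}\times(\bbZ/p)^{\times r}\longrightarrow G.
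\]
Its image $E$ is elementary by definition.

It remains to see that $M$ is not projective over $E$. Let $B'$ be the Hopf subalgebra of $B$ generated by $k\mcE'$ and $s$. It contains $z$, and $kE=B'\oplus B'\si=B'_2$. Moreover $B'_p=\bigoplus_{i<p}B't^i$ is a Hopf subalgebra of $B_p$ that contains $k\mcE$, because $u_n=s+ct$. As $\wt M$ is not projective over $k\mcE$, it is not projective over $B'_p$. Lemma~\ref{le:roots}, applied to $B'$, now shows that $M$ is not projective over $kE$.
\end{proof}

\section{Projectivity and nilpotence}\label{se:main}

The field $k$ is once more an arbitrary field of characteristic $p\ge3$. Field extension and restriction preserve projectivity and nilpotence, so in each part of Theorem~\ref{th:detect} only the ``if'' statement needs proof.

\begin{proof}[Proof of Theorem~\ref{th:detect}(ii)]
Let $M$ be a non-projective module. We seek a pair $(K,E)$ such that $M_K$ is not projective over $E$. After passing to the algebraic closure of $k$ and applying Lemma~\ref{le:exists}, we may assume that $k$ is algebraically closed and $M$ is critical. Then $\dim V_G\le1$ by Proposition~\ref{pr:odd}. If $V_G=0$, then $G$ is even by Theorem~\ref{th:pair}, and so is itself elementary by Proposition~\ref{pr:even}. If $\dim V_G=1$, then Proposition~\ref{pr:one} provides the pair.
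\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:detect}(i)]
We first reduce to homogeneous classes. In the cohomology ring of a finite supergroup scheme, classes of degrees $(i,\alpha)$ and $(j,\delta)$ commute up to the sign $(-1)^{ij+\alpha\delta}$. Those with $i+\alpha$ odd thus generate a nil ideal with commutative quotient. It follows that the nilpotent elements form an ideal, homogeneous for the cohomological degree. This ideal is stable under the parity involution, so it is homogeneous for the parity too. Hence we may assume that $x\in H^{j,\alpha}(G,k)$. We may also assume $j\ge1$, since scalars are detected on the trivial subgroup.

Represent $x$ by a map $f\colon k\to Y$, where $Y$ is the $j$th cosyzygy of $k$ with parity shifted by $\alpha$. Cup products correspond to tensor products of maps, so $x^n=0$ if and only if $f^{\otimes n}$ factors through a projective module. The same holds after field extension and restriction. Put
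\[
X=\colim\bigl(k\xrightarrow{\ f\ }Y\xrightarrow{1\otimes f}Y^{\otimes2}\xrightarrow{1\otimes f}Y^{\otimes3}\longrightarrow\cdots\bigr).
\]

Fix a pair $(K,E)$, and choose $n$ such that $x^n$ vanishes in $H^*(E,K)$. Over $E$, any composite of $n$ consecutive maps in this system factors through a projective module. Since $H^1(E,-)$ commutes with filtered colimits, $H^1(E,X_K)=0$, and $X_K$ is projective over $E$ by \eqref{eq:H1}. Part (ii) now shows that $X$ is a free $kG$-module.

The canonical map $k\to X$ therefore factors through a finitely generated free module $P$. For large $n$, the map $P\to X$ lifts to $Y^{\otimes n}$, and after increasing $n$ the composite $k\to P\to Y^{\otimes n}$ equals $f^{\otimes n}$. Hence $x^n=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ben} C.~P. Bendel, \emph{Cohomology and projectivity of modules for finite group schemes}, Math. Proc. Cambridge Philos. Soc. \textbf{131} (2001), 405--425.

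\bibitem{BCR} D.~J. Benson, J.~F. Carlson, and J.~Rickard, \emph{Complexity and varieties for infinitely generated modules, II}, Math. Proc. Cambridge Philos. Soc. \textbf{120} (1996), 597--615.

\bibitem{BIKP} D.~J. Benson, S.~B. Iyengar, H.~Krause, and J.~Pevtsova, \emph{Detecting nilpotence and projectivity over finite unipotent supergroup schemes}, Selecta Math. (N.S.) \textbf{27} (2021); arXiv:1901.08273.

\bibitem{BP} D.~J. Benson and J.~Pevtsova, \emph{Representations and cohomology of a family of finite supergroup schemes}, J. Algebra \textbf{561} (2020), 84--110; arXiv:1905.03366.

\bibitem{Cho} L.~G. Chouinard, \emph{Projectivity and relative projectivity over group rings}, J. Pure Appl. Algebra \textbf{7} (1976), 287--302.

\bibitem{DK} C.~M. Drupieski and J.~R. Kujawa, \emph{Graded analogues of one-parameter subgroups and applications to the cohomology of $GL_{m|n(r)}$}, arXiv:1703.10237.

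\bibitem{Jan} J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., American Mathematical Society, 2003.

\bibitem{Kno} H.~Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. \textbf{88} (1987), 153--164.

\bibitem{LT} G.~J. Leuschke and T.~Tribone, \emph{Branched covers and matrix factorizations}, arXiv:2110.02435.

\bibitem{Mas} A.~Masuoka, \emph{Harish-Chandra pairs for algebraic affine supergroup schemes over an arbitrary field}, Transform. Groups \textbf{17} (2012), 1085--1121; arXiv:1111.2387.

\bibitem{May} J.~P. May, \emph{A general algebraic approach to Steenrod operations}, The Steenrod algebra and its applications, Lecture Notes in Math., vol. 168, Springer, 1970, pp.~153--231.

\bibitem{Mum} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{NZ} W.~D. Nichols and M.~B. Zoeller, \emph{A Hopf algebra freeness theorem}, Amer. J. Math. \textbf{111} (1989), 381--385.

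\bibitem{Qui} D.~Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. \textbf{94} (1971), 549--572, 573--602.

\bibitem{Ser} J.-P. Serre, \emph{Sur la dimension cohomologique des groupes profinis}, Topology \textbf{3} (1965), 413--420.

\bibitem{Sus} A.~Suslin, \emph{Detection theorem for finite group schemes}, J. Pure Appl. Algebra \textbf{206} (2006), 189--221.

\bibitem{SFB} A.~Suslin, E.~M. Friedlander, and C.~P. Bendel, \emph{Support varieties for infinitesimal group schemes}, J. Amer. Math. Soc. \textbf{10} (1997), 729--759.

\bibitem{Wil} C.~Wilkerson, \emph{The cohomology algebras of finite dimensional Hopf algebras}, Trans. Amer. Math. Soc. \textbf{264} (1981), 137--150.

\end{thebibliography}

\end{document}
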